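\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\dfn[1]{\textit{\textbf{#1}}}
\newcommand\st{\,;\;}
\newcommand\bP{\mathbf{P}}
\newcommand\bE{\mathbf{E}}
\newcommand\sX{\mathfrak{X}}
\newcommand\En{\mathscr{E}}
\newcommand\bz{\mathbf{z}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{Transience and Tolerance for Determinantal Point Processes\\ on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the determinantal point process of the Bergman kernel is
insertion and deletion tolerant on every Riemann surface on which Brownian
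motion is transient. On infinite regular covers of closed surfaces, we also
prove the converse: the process is number rigid if and only if the cover is
recurrent. Thus, on $\Z^d$-covers it is rigid for $d \le 2$ and tolerant for
$d \ge 3$. The proof rests on an exact formula for closed surfaces that
identifies the relative entropy between two Palm measures with a smoothed
effective resistance.
\end{abstract}

Every Riemann surface carries a canonical determinantal point process, whose
kernel is the Bergman kernel of the surface. On the unit disk, it is the zero
set of the power series with independent standard complex Gaussian
coefficients \cite{PV}. How much do its points outside a precompact set $B$
reveal about its points inside? The points at infinity reveal nothing, since
the tail $\sigma$-field is trivial \cite{OO,BQS,Lyons}. All the outside points
together, however, may determine the number of points in $B$. When they do so
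for every $B$, the process is called \dfn{rigid}. At the other extreme, call
the process \dfn{tolerant} if for every $B$, the conditional law of the points
in $B$ given those outside is a.s.\ equivalent to the law of a Poisson process
on $B$ with a smooth positive intensity. This implies both insertion and
deletion tolerance in the sense of \cite{HS}.

We prove that \emph{the process is tolerant on every transient surface}
(Theorem~\ref{t.main}). Indeed, the Green function bounds the relative entropy
between the process and its Palm measures. For infinite regular covers of
closed surfaces, we obtain a complete dichotomy: the process is rigid on
recurrent covers and tolerant on all others (Theorem~\ref{t.cover}).

A rigid determinantal process with Hermitian kernel must come from a projection
\cite{GK}, and rigidity is usually established by exhibiting linear statistics
of small variance, as for the sine and Ginibre processes \cite{Ghosh,GP}.
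Tolerance for a projection kernel was proved on the disk by Holroyd and Soo
\cite{HS}, and for a class of weights on the disk by Bufetov and Qiu \cite{BQ}.
The closest earlier result is that of Bufetov, Fan, and Qiu \cite{BFQ}. They
treated weighted Bergman spaces on every domain in $\C^d$ that has a
nonconstant bounded holomorphic function, and they asked whether the process is
rigid on all other domains. In one complex dimension and without weights, we
replace their hypothesis by the much weaker one of transience. This covers
every planar domain whose Bergman space is nonzero, so the answer to their
question is no. It also covers surfaces that are periodic in $\R^3$, which do
not even have nonconstant bounded harmonic functions. There we obtain tolerance
from dimension three on. Peres and Sly \cite{PS} found the same threshold
dimension for Gaussian perturbations of lattices, where the noise must in
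addition be large; our result has no such parameter. We do not treat weights,
and we leave open whether the process is rigid on \emph{every} recurrent
surface.

The proof uses a symmetry. On a closed surface of genus $g$, a sample from a
Palm measure consists of $g-1$ of the $2g-2$ zeros of a holomorphic
differential, and the other $g-1$ zeros have the same law. This is a
probabilistic reading of Abel's theorem, or of the classical symmetry of the
theta divisor. It makes the expected log-likelihood ratio computable from
one-point intensities. Related formulas in Arakelov theory, expressing Green
functions as integrals over the theta divisor, are due to Bost \cite{Bost} and
de Jong \cite{deJong}.

\section{An Entropy Formula on Closed Surfaces} \label{s.closed}

We begin with notation. The classical facts about Riemann surfaces that we use
can be found in \cite{FK}.

Let $S$ be a Riemann surface, always assumed connected. In a local coordinate,
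write a $(1,0)$-form as $\omega(z)\,dz$ and let $dA$ be Lebesgue measure. The
measure $|\omega|^2 := |\omega(z)|^2\,dA(z)$, the Laplacian
$\Delta f := 4 f_{z \bar z}\,dA$, and the energy
$\En(f) := \int |\nabla f|^2\,dA$ do not depend on the coordinate. Let $L^2(S)$
be the Hilbert space of $(1,0)$-forms with
$\|\omega\|^2 := \int |\omega|^2 < \infty$, and let $H(S)$ be its subspace of
holomorphic forms. By Weyl's lemma and Stokes's theorem,
\begin{equation} \label{e.perp}
H(S)^\perp = \overline{\{\partial f \st f \in C_c^\infty(S)\}}
\qquad\text{and}\qquad
\|\partial f\|^2 = \En(f)/4 \quad\text{for } f \in C_c^\infty(S).
\end{equation}
The orthogonal projection $K = K_S$ onto $H(S)$ has the \dfn{Bergman kernel}
$K(z,w) = \sum_j \omega_j(z) \overline{\omega_j(w)}$, where
$\langle \omega_j \rangle$ is any orthonormal basis of $H(S)$. We have
\begin{equation} \label{e.extremal}
K(w,w) = \max\{|\omega(w)|^2 \st \omega \in H(S),\ \|\omega\| \le 1\}.
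\end{equation}
The \dfn{Bergman process} $\sX$ of $S$ is the determinantal point process whose
$k$-point intensity measure is
$\det[K(z_i,z_j)]_{i,j \le k}\,dA(z_1) \cdots dA(z_k)$; this too is independent
of coordinates. Denote its law by $\bP = \bP_S$ and its intensity by
$\rho := K(z,z)\,dA(z)$. When $K(x,x) > 0$, define the probability measure
\[
b_x := \frac{|K(z,x)|^2}{K(x,x)}\,dA(z).
\]
The reduced Palm measure $\bP^x$ is determinantal with kernel
$K(z,w) - K(z,x)K(x,w)/K(x,x)$ \cite{ST}. This is the projection onto the forms
in $H(S)$ that vanish at $x$, and its intensity is $\rho - b_x$.

For probability measures $\bP_1$ and $\bP_2$, write
\[
J(\bP_1, \bP_2) := D(\bP_1 \,\|\, \bP_2) + D(\bP_2 \,\|\, \bP_1)
\]
for the symmetrized relative entropy. If it is finite, then $\bP_1$ and $\bP_2$
are equivalent.

For the rest of this section, $\Sigma$ is a closed surface of genus $g \ge 2$
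and $n := g-1$. Then $\dim H(\Sigma) = n+1$, every nonzero form in $H(\Sigma)$
has $2n$ zeros, and the forms have no common zero.

\begin{lemma} \label{l.sym}
Let $x \in \Sigma$ and $\sX \sim \bP^x$. Almost surely, there is a nonzero form
$\ell \in H(\Sigma)$ that vanishes on $\sX$; it is unique up to a scalar and
its zeros are simple. The set $\sX^*$ of the remaining zeros of $\ell$ also has
law $\bP^x$.
\end{lemma}

\begin{proof}
Let $\omega_0, \dots, \omega_n$ be an orthonormal basis of $H(\Sigma)$. For
$\bz = (z_1, \dots, z_n) \in \Sigma^n$, define
\[
\ell_\bz(z_0) := \det[\omega_a(z_i)]_{0 \le a, i \le n}.
\]
This is a holomorphic form in $z_0$ that vanishes at $z_1, \dots, z_n$. It is
nonzero iff the evaluations at these $n$ points are linearly independent on
$H(\Sigma)$, in which case it spans the space of forms that vanish there. Let
$\eta_1, \dots, \eta_n$ be an orthonormal basis of the forms that vanish at
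$x$. Then $\bP^x$ is the law of $\{z_1, \dots, z_n\}$ when $\bz$ has density
\begin{equation} \label{e.density}
\frac{1}{n!} \bigl|\det[\eta_a(z_i)]_{1 \le a, i \le n}\bigr|^2
= \frac{|\ell_\bz(x)|^2}{n!\,K(x,x)}.
\end{equation}
The equality follows by using the basis
$K(\cdot,x)/\sqrt{K(x,x)}, \eta_1, \dots, \eta_n$ to compute $|\ell_\bz(x)|$.

Call $\bz$ \emph{good} if $\ell_\bz$ is nonzero and has only simple zeros. The
other tuples form an analytic subset of $\Sigma^n$. By Bertini's theorem, some
form has only simple zeros. Only its multiples vanish at all of them, so the
evaluations at its zeros span a space of dimension $n$. Choosing $n$
independent ones gives a good tuple. Hence almost every tuple is good, which
proves the first assertion.

Let $\bz$ be good, put $\ell := \ell_\bz$, and let
$\bz^* = (z_1^*, \dots, z_n^*)$ be the other zeros of $\ell$. For
$\alpha, \beta \in H(\Sigma)$, the residues of the meromorphic form
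$\alpha\beta/\ell$ sum to zero:
\begin{equation} \label{e.res}
\sum_{\ell(z) = 0} \frac{\alpha(z)\beta(z)}{\ell'(z)} = 0.
\end{equation}
Suppose that $\alpha$ vanishes on $\bz^*$. Since the values $\beta(z_i)$ can be
prescribed freely, \eqref{e.res} shows that $\alpha$ vanishes on $\bz$ as well,
so $\alpha$ is a multiple of $\ell$. Thus $\bz^*$ is good and $\ell_{\bz^*}$ is
a multiple of $\ell$. Therefore, $\bz \mapsto \bz^*$ is a holomorphic
involution of the space of good unordered tuples.

When $\bz$ varies, a zero $z$ of $\ell$ moves with velocity
$-\dot\ell(z)/\ell'(z)$. Taking $\beta := \dot\ell$ in \eqref{e.res} gives
Abel's relation
\[
\sum_{i=1}^n \alpha(z_i)\,dz_i = -\sum_{i=1}^n \alpha(z_i^*)\,dz_i^*.
\]
The wedge product of these relations over $\alpha = \eta_1, \dots, \eta_n$ is
\[
\det[\eta_a(z_i)]\,dz_1 \wedge \cdots \wedge dz_n
= (-1)^n \det[\eta_a(z_i^*)]\,dz_1^* \wedge \cdots \wedge dz_n^*.
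\]
Hence the involution preserves the measure with density \eqref{e.density}.
\end{proof}

\begin{theorem} \label{t.closed}
Let $\Sigma$ be a closed Riemann surface of genus at least $2$. Let $x \ne y$
be points of $\Sigma$, and let $\Gamma$ solve
$-\Delta \Gamma = \delta_x - \delta_y$. Then
\[
J(\bP^x, \bP^y) = 8\pi \int_\Sigma \Gamma\,d(b_x - b_y).
\]
\end{theorem}

Here $\Gamma$ is the voltage of a unit current from $x$ to $y$, so the integral
is an effective resistance, smoothed by $b_x$ and $b_y$.

\begin{proof}
Fix local coordinates at $x$ and $y$. By \eqref{e.density}, the two measures
are equivalent, and $d\bP^x/d\bP^y$ is a constant times $|\ell(x)/\ell(y)|^2$,
where $\ell$ is the form of Lemma~\ref{l.sym}. Fix $\ell_0 \in H(\Sigma)$ that
vanishes at neither $x$ nor $y$. The function $u := \log|\ell/\ell_0|^2$
satisfies $\Delta u = 4\pi(\operatorname{div} \ell - \operatorname{div} \ell_0)$,
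and Green's identity gives $u(x) - u(y) = -\int \Gamma\,\Delta u$. Thus, for
some constant $c$,
\[
\log \frac{d\bP^x}{d\bP^y} = c - 4\pi \sum_{z \in \sX \cup \sX^*} \Gamma(z)
\qquad\text{a.s.}
\]
By Lemma~\ref{l.sym}, the intensity of $\sX \cup \sX^*$ is $2(\rho - b_x)$
under $\bP^x$ and $2(\rho - b_y)$ under $\bP^y$. The sum is integrable under
both measures because the singularities of $\Gamma$ are logarithmic. Finally,
$J(\bP^x, \bP^y)$ is the $\bP^x$-expectation of the left-hand side minus its
$\bP^y$-expectation.
\end{proof}

\section{Tolerance: Deduction from the Closed Case} \label{s.open}

A noncompact surface $S$ is \dfn{transient} (classically, hyperbolic) if it has
a Green function $G$, which we normalize by $-\Delta G(x,\cdot) = \delta_x$.
Equivalently, Brownian motion on $S$ is transient. Otherwise, $S$ is
\dfn{recurrent}. On a transient surface, $K(x,x) > 0$ for all $x$; this follows
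from Suita's inequality, proved in this generality by Guan and Zhou \cite{GZ}.

\begin{theorem} \label{t.main}
Let $S$ be a transient Riemann surface. For every $x \in S$,
\begin{equation} \label{e.main}
J(\bP^x, \bP) \le 8\pi \int_S G(x,z)\,db_x(z) < \infty.
\end{equation}
Consequently, the Bergman process of $S$ is tolerant, and almost all of its
reduced Palm measures of each order are equivalent to $\bP$.
\end{theorem}

We shall place two copies of a large piece of $S$ in a closed surface and apply
Theorem~\ref{t.closed} to the two copies of $x$. The closed surface is built so
that the boundaries of both copies are nearly grounded.

\begin{lemma} \label{l.glue}
Let $D$ be a precompact domain with real-analytic boundary in a noncompact
Riemann surface. Let $\|\cdot\|_\partial$ be the $L^2$-norm for a smooth length
measure on $\partial D$. For every $\epsilon > 0$, there are a closed surface
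$\Sigma$ of genus at least $2$ and two conformal embeddings of $D$ in $\Sigma$,
continuous on $\overline D$ and with disjoint images $D_0$ and $D_1$, that have
the following property. For each continuous $f \in W^{1,2}(\Sigma)$, there is a
constant $c$ such that the two pullbacks $f_0$ and $f_1$ of $f$ to
$\overline D$ satisfy
\begin{equation} \label{e.ground}
\|f_j - c\|_\partial \le \epsilon\,\En(f)^{1/2} \qquad (j = 0, 1).
\end{equation}
\end{lemma}

\begin{proof}
Let $N \ge 2$ and $m \ge 3$. Cut each component of $\partial D$ into $mN$ arcs
of equal length, and label them consecutively by the elements of $\Z/N\Z$. Take
copies $D_j$ of $D$ and copies $D_j^*$ of its mirror image, where
$j \in \Z/N\Z$. Glue $D_j$ to $D_{j+k}^*$ along every arc with label $k$. The
result is a connected $N$-sheeted cover $\Sigma$ of the Schottky double of $D$,
totally ramified over the endpoints of the arcs and unramified elsewhere. Its
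genus is at least $2$ by the Riemann--Hurwitz formula.

Let $A_{m,k}$ be the union of the arcs with label $k$. Let $\theta_m$ be the
least constant such that $\|u\|_\partial \le \theta_m \En(u)^{1/2}$ for all
$u \in W^{1,2}(D)$ whose trace vanishes on some $A_{m,k}$. We claim that
$\theta_m \to 0$ as $m \to \infty$ with $N$ fixed. If not, then along a
subsequence there are a label $k$ and functions $u_m$ of bounded energy that
vanish on $A_{m,k}$ and have $\|u_m\|_\partial = 1$. They are bounded in
$W^{1,2}(D)$, and the trace operator is compact, so we may assume that their
traces converge in $L^2(\partial D)$ to some $u$ of norm $1$. Then
$\int_{A_{m,k}} |u|^2 \to 0$. But the indicator of $A_{m,k}$ tends weakly to
$1/N$, a contradiction.

Given $f$, regard its restrictions to $D_j$ and $D_i^*$ as functions $f_j$ and
$f_i^*$ on $\overline D$. Their energies sum to $\En(f)$. Since $f_j - f_i^*$
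vanishes on $A_{m,i-j}$, we have
$\|f_j - f_i^*\|_\partial \le 2\theta_m \En(f)^{1/2}$ for all $i$ and $j$.
Choose $i$ with $\En(f_i^*) \le \En(f)/N$, and let $c$ be the mean of $f_i^*$
on $D$. The Poincar\'e and trace inequalities give
$\|f_i^* - c\|_\partial \le C N^{-1/2} \En(f)^{1/2}$, where $C$ depends only on
$D$. Thus \eqref{e.ground} holds if we take first $N$ and then $m$ large.
\end{proof}

For a point $w$ of $D$, write $w_j$ for its copy in $D_j$. For a function, form,
or measure $\omega$ on $D$ or on $S$, write $\omega^{(j)}$ for the one on
$\Sigma$ that copies $\omega$ on $D_j$ and is zero elsewhere.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $U$ be a small coordinate disk around $x$. Exhaust $S$ by precompact domains
$D^n$ ($n \ge 0$) with real-analytic boundaries, where
$\overline U \subset D^0$ and $\overline{D^{n-1}} \subset D^n$. Let $g_n$ be
the Green function of $D^n$ with pole $x$, so that $g_n \uparrow G(x,\cdot)$.
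By the maximum principle, $G(x,\cdot)$ is bounded outside $U$. Hence the
integral in \eqref{e.main} is finite.

\smallskip\noindent\emph{Choice of closed surfaces.}
Apply Lemma~\ref{l.glue} to $D := D^n$. In this step, $C$ denotes constants that
do not depend on $\epsilon$. If $\omega \in H(S)$ and
$f \in C^\infty(\Sigma)$, then Stokes's theorem, the fact that
$\int_{\partial D} \omega = 0$, and \eqref{e.ground} give
\[
\bigl|\langle \omega^{(j)}, \partial f \rangle\bigr|
= \frac12 \Bigl| \int_{\partial D} \overline{(f_j - c)}\,\omega \Bigr|
\le C\epsilon\,\|\partial f\|.
\]
By \eqref{e.perp}, this means that
$\|(I - K_\Sigma)\omega^{(j)}\| \le C\epsilon$, with $C$ depending on $\omega$.

Next, let $-\Delta\Gamma = \delta_{x_0} - \delta_{x_1}$ on $\Sigma$, and put
$h := \Gamma - g_n^{(0)} + g_n^{(1)}$. The singularities cancel, so $h$ is
continuous, belongs to $W^{1,2}(\Sigma)$, and is harmonic on $D_0 \cup D_1$.
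Let $\nu$ be harmonic measure on $\partial D$ from $x$; it has a bounded
density. For $f \in C^\infty(\Sigma)$, Green's identity and \eqref{e.ground}
yield
\[
\Bigl| \int_\Sigma \nabla h \cdot \nabla f\,dA \Bigr|
= \Bigl| \int f_0\,d\nu - \int f_1\,d\nu \Bigr|
\le C\epsilon\,\En(f)^{1/2}.
\]
Therefore, $\En(h)^{1/2} \le C\epsilon$. Apply \eqref{e.ground} to $h$ and
subtract the resulting constant from $\Gamma$. Then
$\|h_j\|_\partial \le C\epsilon^2$, whence $|h_j| \le C\epsilon^2$ on $D^{n-1}$
by the Poisson formula.

Fix an orthonormal basis $\langle \omega_i \rangle$ of $H(S)$. Taking $\epsilon$
small enough, we obtain a closed surface $\Sigma_n$, with Bergman projection
$K_n$ and voltage $\Gamma_n$, such that for $j = 0, 1$,
\begin{gather}
\|(I - K_n)\omega_i^{(j)}\| \le 1/n \quad\text{for all } i \le n,
\label{e.forms} \\
|\Gamma_n(z_j) - (-1)^j g_n(z)| \le 1/n
\quad\text{for all } z \in D^{n-1} \setminus \{x\}.
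\label{e.volt}
\end{gather}

\smallskip\noindent\emph{Convergence of the kernels.}
We claim that for every $w \in S$,
\begin{equation} \label{e.kernel}
\bigl\|K_n(\cdot, w_j) - K(\cdot, w)^{(j)}\bigr\| \to 0.
\end{equation}
Put $\omega := K(\cdot,w)$. By \eqref{e.forms} and density,
$\|K_n \omega^{(j)} - \omega^{(j)}\| \to 0$. This difference is holomorphic on
the $j$th copy of $D^n$, so it tends to zero at $w_j$. That is,
\[
\langle \omega^{(j)}, K_n(\cdot, w_j) \rangle = (K_n \omega^{(j)})(w_j)
\to K(w,w).
\]
Also, $\|\omega^{(j)}\|^2 \le K(w,w)$, while \eqref{e.extremal} and Montel's
theorem give
\[
\|K_n(\cdot,w_j)\|^2 = K_n(w_j,w_j) \le K_{D^n}(w,w) \to K(w,w).
\]
Expanding the square in \eqref{e.kernel} now proves the claim.

It follows that $K_n(z_i, w_j) \to \delta_{ij} K(z,w)$ pointwise, and boundedly
for $z$ and $w$ in any compact $E \subset S$. Thus, on the two copies of $E$,
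the kernel of $\bP_{\Sigma_n}^{x_0}$ converges boundedly to that of
$\bP^x \otimes \bP$, and the kernel of $\bP_{\Sigma_n}^{x_1}$ converges
boundedly to that of $\bP \otimes \bP^x$. The restrictions of these laws then
converge in total variation, by Hadamard's inequality and dominated convergence
in the inclusion-exclusion series for their densities. Relative entropy
decreases under restriction, is lower semicontinuous, and is additive over
products. Letting $E \uparrow S$, we deduce that
\begin{equation} \label{e.lsc}
2 J(\bP^x, \bP)
\le \liminf_{n \to \infty} J\bigl(\bP_{\Sigma_n}^{x_0}, \bP_{\Sigma_n}^{x_1}\bigr)
= \liminf_{n \to \infty} 8\pi \int_{\Sigma_n} \Gamma_n\,d(b_{x_0} - b_{x_1}),
\end{equation}
where the equality is Theorem~\ref{t.closed}.

\smallskip\noindent\emph{Convergence of the integrals.}
By \eqref{e.volt}, we have $|\Gamma_n| \le G(x,\cdot) + 1$ on both copies of
$\overline U$. Hence $|\Gamma_n| \le \max_{\partial U} G(x,\cdot) + 1$ on the
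rest of $\Sigma_n$, by the maximum principle. By \eqref{e.kernel}, the signed
measure $b_{x_j} - b_x^{(j)}$ tends to zero in total variation, and its density
tends to zero uniformly on both copies of $U$. Therefore,
$\int \Gamma_n\,d(b_{x_j} - b_x^{(j)}) \to 0$. On the other hand,
\eqref{e.volt} and dominated convergence give
$\int \Gamma_n\,db_x^{(j)} \to (-1)^j \int G(x,z)\,db_x(z)$. Thus, the
right-hand side of \eqref{e.lsc} equals $16\pi \int G(x,z)\,db_x(z)$. This
proves \eqref{e.main}.

\smallskip\noindent\emph{Tolerance.}
Let $\mu$ be a smooth area measure on $S$. The $k$th reduced Campbell measure
$M_k$ is defined for Borel $F \ge 0$ by
\[
M_k(F) := \bE \sum F\bigl(z_1, \dots, z_k, \sX \setminus \{z_1, \dots, z_k\}\bigr),
\]
the sum being over $k$-tuples of distinct points of $\sX$. We have
$M_1(dx, d\xi) = \rho(dx)\,\bP^x(d\xi)$, so \eqref{e.main} shows that $M_1$ is
equivalent to $\mu \otimes \bP$. Now
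\[
M_{k+1}(F) = \int \sum F\bigl(x, z_1, \dots, z_k, \xi \setminus \{z_1, \dots, z_k\}\bigr)
\,M_1(dx, d\xi),
\]
where the sum is over $k$-tuples of distinct points of $\xi$. This vanishes iff
$\int M_k\bigl(F(x, \cdot)\bigr)\,d\mu(x) = 0$. By induction, $M_k$ is
equivalent to $\mu^k \otimes \bP$ for every $k$, which is the assertion about
Palm measures.

Let $B$ be a precompact Borel set. On the event that $|\sX \cap B| = k$, the law
of $(\sX \cap B, \sX \setminus B)$ is the image of $M_k/k!$ restricted to
$B^k \times \{\xi \st \xi \cap B = \varnothing\}$. Summing over $k \ge 0$, we
see that this law is equivalent to the product of the Poisson law on $B$ with
the restriction of $\bP$ to $\{\xi \st \xi \cap B = \varnothing\}$. Hence the
conditional law of $\sX \cap B$ given $\sX \setminus B$ is a.s.\ equivalent to
the Poisson law.
\end{proof}

\begin{corollary} \label{c.planar}
Let $S \subseteq \C$ be a domain on which some nonzero holomorphic function is
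square integrable. Then the determinantal process of the Bergman kernel of $S$
is tolerant.
\end{corollary}

\begin{proof}
A closed polar set is removable for square-integrable holomorphic functions
\cite[Section VI]{Carleson}, and no nonzero entire function is square
integrable. Thus $\C \setminus S$ is not polar, so $S$ is transient.
\end{proof}

For example, let $S$ be the complement of the middle-thirds Cantor set. This
set is not polar, so $S$ is transient and its Bergman process is tolerant. Yet
the set has zero length, so every bounded holomorphic function on $S$ is
constant.

Bufetov, Qiu, and Shamov \cite{BQS} proved the conjecture of Lyons and Peres
that a determinantal process with a projection kernel is a.s.\ a set of
uniqueness for the range of the projection. On transient surfaces, the points
near infinity already suffice:

\begin{corollary} \label{c.unique}
Let $S$ be transient. Almost surely, no nonzero form in $H(S)$ vanishes at all
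but finitely many points of $\sX$.
\end{corollary}

\begin{proof}
The last paragraph of the proof of Theorem~\ref{t.main} shows that the law of
$\sX \setminus D^n$ is absolutely continuous with respect to $\bP$. Apply the
theorem of \cite{BQS} for each $n$.
\end{proof}

\section{Covering Surfaces: The Dichotomy} \label{s.cover}

Let $S$ be a regular cover of a closed Riemann surface, with infinite deck
group $\Lambda$. By a theorem of Varopoulos \cite[Chapter X]{VSC}, $S$ is
recurrent iff $\Lambda$ has a subgroup of finite index that is isomorphic to
$\Z$ or to $\Z^2$.

\begin{theorem} \label{t.cover}
Let $S$ be an infinite regular cover of a closed Riemann surface. The Bergman
process of $S$ is rigid if $S$ is recurrent and is tolerant if $S$ is
transient. In particular, on a $\Z^d$-cover it is rigid for $d \le 2$ and
tolerant for $d \ge 3$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.main}, only the recurrent case remains. Passing to a subgroup
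of finite index, we may assume that $\Lambda = \Z^d$ with $d \le 2$. We use the
criterion of Ghosh and Peres \cite{GP}. Suppose that
$\phi_L \in C_c^\infty(S)$ are real functions that equal $1$ on any given
compact set for all large $L$, and that
$\Var \sum_{z \in \sX} \phi_L(z) \to 0$. Then for precompact $B$, the count
$|\sX \cap B|$ is the $L^2$-limit of
$\int \phi_L\,d\rho - \sum_{z \in \sX \setminus B} \phi_L(z)$, so the process
is rigid.

Fix an invariant conformal metric, with area measure $\mu$, and a precompact
Borel fundamental domain, with translates $F_a$ ($a \in \Z^d$). For
$f \in C_c^\infty(S)$, let $m_a(f)$ be the mean of $f$ on $F_a$, and let
$\tilde f$ equal $m_a(f)$ on $F_a$. Choose a smooth precompact domain that
contains $F_0$ and each $F_a$ with $a$ adjacent to $0$ in $\Z^d$. Summing the
Poincar\'e inequality over its translates gives
\begin{equation} \label{e.poincare}
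\int_S |f - \tilde f|^2\,d\mu + \sum_{a \sim a'} |m_a(f) - m_{a'}(f)|^2
\le C\,\|\partial f\|^2.
\end{equation}
Let $R(a)$ be the effective resistance between $0$ and $a$ in $\Z^d$. Then
\begin{equation} \label{e.resist}
|m_a(f) - m_0(f)|^2 \le C R(a)\,\|\partial f\|^2.
\end{equation}

By \eqref{e.perp}, $H(S)^\perp$ has an orthonormal basis
$\langle \partial f_k \rangle$ with $f_k \in C_c^\infty(S)$. Let
$\phi \in C_c^\infty(S)$ be real. Since $K$ is a projection that annihilates
both $\partial(\phi f_k)$ and $\partial\phi$, we have
\[
\Var \sum_{z \in \sX} \phi(z)
= \|K \phi (I - K)\|_{\mathrm{HS}}^2
= \sum_k \|K(\phi\,\partial f_k)\|^2
= \sum_k \bigl\|K\bigl((f_k - m_0(f_k))\,\partial\phi\bigr)\bigr\|^2.
\]
Write $f_k - m_0(f_k)$ as the sum of $f_k - \tilde f_k$ and
$\tilde f_k - m_0(f_k)$. The map $\partial f \mapsto f - \tilde f$ is bounded
into $L^2(\mu)$ by \eqref{e.poincare}. The map $u \mapsto K(u\,\partial\phi)$ on
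$L^2(\mu)$ has squared Hilbert--Schmidt norm
$\int (d\rho/d\mu)\,|\partial\phi|^2$, and $d\rho/d\mu$ is bounded by
periodicity. Hence
\[
\sum_k \bigl\|K\bigl((f_k - \tilde f_k)\,\partial\phi\bigr)\bigr\|^2
\le C\,\|\partial\phi\|^2.
\]
By \eqref{e.resist} and Bessel's inequality,
$\sum_k |m_a(f_k) - m_0(f_k)|^2 \le C R(a)$. Combining these bounds, we obtain
\begin{equation} \label{e.var}
\Var \sum_{z \in \sX} \phi(z)
\le C \sum_{a \in \Z^d} \bigl(1 + R(a)\bigr) \int_{F_a} |\partial\phi|^2.
\end{equation}

Use a partition of unity to construct a smooth map $p \colon S \to \R^d$ with
$p(a z) = p(z) + a$ for all $a \in \Z^d$. Let $\chi$ be a smooth function that
equals $1$ on $(-\infty, 1]$ and $0$ on $[2, \infty)$, and put
\[
\phi_L := \chi\bigl(L^{-1} \log\log(3 + |p|^2)\bigr).
\]
For large $L$, the integral $\int_{F_a} |\partial\phi_L|^2$ vanishes unless
$L - 1 \le \log\log|a| \le 2L$, and then it is at most
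$C/(L|a|\log|a|)^2$. We have $R(a) = |a|$ when $d = 1$ and
$R(a) \le C\log(2 + |a|)$ when $d = 2$. In both cases, the sum of $1 + R(a)$
over $r \le |a| < r+1$ is at most $C r \log r$ for $r \ge 2$. Therefore,
\eqref{e.var} gives
\[
\Var \sum_{z \in \sX} \phi_L(z)
\le \frac{C}{L^2} \sum_{L - 2 \le \log\log r \le 2L} \frac{1}{r \log r}
= O(1/L). \qedhere
\]
\end{proof}

For instance, Schwarz's triply periodic minimal surface in $\R^3$ is a
$\Z^3$-cover of a closed surface of genus $3$, so its Bergman process is
tolerant. Like every abelian cover of a closed surface, it has no nonconstant
bounded harmonic function \cite{LS}.

The analogue of Theorem~\ref{t.main} for graphs is false. The uniform spanning
forest of $\Z^d$ is determinantal with a projection kernel, and for $d \ge 2$,
each of its trees has one end \cite{BLPS}. The number of its edges in a finite
set is therefore the number of finite components that remain when those edges
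are removed. Thus, the forest is rigid even when $\Z^d$ is transient.

\end{document}
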